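\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\setlist[enumerate]{label=\normalfont(\roman*)}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{algorithm}[thm]{Algorithm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Cstar}{\CC^\times}
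\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}
\title{Recovering Fano Manifolds from Laurent Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that it is decidable whether a Laurent polynomial $f$ in $n$ variables is mirror to an $n$-dimensional Fano manifold, and we give an algorithm that finds equations for a member of every deformation family with mirror $f$. No scaffolding or toric degeneration is assumed. We also measure the reach of the toric complete intersection method. Among Fano $n$-folds of Picard rank one, at most $\exp(O(\sqrt n))$ families contain a toric complete intersection, whereas for large $n$ there are at least $\exp(\frac1{13}\sqrt{n\log n})$ families in all.
\end{abstract}
\maketitle

\section{Introduction}

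Mirror Symmetry suggests that Fano manifolds can be classified by classifying Laurent polynomials~\cite{CCGGK}. The two sides are matched by power series. The \emph{quantum period} of a complex Fano manifold $X$ is
\[
G_X(t)=\sum_{d\ge0}p_dt^d,\qquad p_0=1,\quad p_1=0,\quad p_d=\sum_{-K_X\cdot\beta=d}\big\langle\pt\,\psi^{d-2}\big\rangle_{0,1,\beta}\quad(d\ge2).
\]
A Laurent polynomial $f$ in $n=\dim X$ variables is a \emph{mirror} to $X$ if the constant term of $f^d$ is $d!\,p_d$ for all $d$. Here we normalise $f$ to have constant term zero. Throughout, a \emph{family} of Fano manifolds is an equivalence class under deformation through Fano manifolds.

Coates, Kasprzyk, and Prince~\cite{CKP} single out two problems:
\begin{enumerate}[label=(\Alph*)]
\item recognise the Laurent polynomials that are mirrors;
\item recover the Fano manifold from its mirror.
\end{enumerate}
Their method, Laurent inversion, solves (B) when $f$ carries a suitable scaffolding. Our first result solves both problems, in the algorithmic sense, in every dimension and with no hypothesis on the shape of $f$.

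\begin{thm}\label{thm:algorithm}
There is an algorithm which, given $f\in\Qbar[x_1^{\pm1},\ldots,x_n^{\pm1}]$, returns equations for exactly one member of each family of $n$-dimensional Fano manifolds that has $f$ as a mirror. In particular it decides whether there is such a family. If the Newton polytope of $f$ is a Fano polytope, with toric variety $X_f$, then it also decides which of these families admit a $\QQ$-Gorenstein degeneration to $X_f$.
\end{thm}

The starting point is the boundedness theorem of Koll\'ar--Miyaoka--Mori~\cite{KMM}. Two further things are needed. One must compute Gromov--Witten invariants of a Fano manifold that is known only by its equations, and to which no Mirror Theorem need apply. One must also verify an identity of power series in finite time. In~\S\ref{sec:multiplicity} we identify $p_d$ with the multiplicity of an explicit graded ring. The argument uses Givental's graph spaces~\cite{Givental}, and is modelled on Braverman's formula for the $J$-function of a flag manifold~\cite{Braverman}; see Mandel~\cite{Mandel} for a different enumerative interpretation, which uses an anticanonical divisor. In~\S\ref{sec:test} we give an explicit number of coefficients that suffices to certify a mirror. The algorithm is assembled in~\S\ref{sec:algorithm}.

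Laurent inversion is most effective when its output is a toric complete intersection, since a Mirror Theorem then guarantees that the answer is correct. Our second result shows that, in Picard rank one, this case is asymptotically negligible.

\begin{thm}\label{thm:density}
Let $F(n)$ be the number of families of $n$-dimensional Fano manifolds of Picard rank one. Let $T(n)$ be the number of these that contain a toric complete intersection (Definition~\ref{dfn:tci}). Then
\[
\log T(n)\le\Big(\tfrac1\pi\sqrt{105\,\zeta(3)}+o(1)\Big)\sqrt n
\qquad\text{and, for large $n$,}\qquad
\log F(n)\ge\tfrac1{13}\sqrt{n\log n}.
\]
In particular $T(n)/F(n)\to0$ as $n\to\infty$.
\end{thm}

The ambient toric variety here may be singular, and its dimension and Picard rank are unrestricted. Przyjalkowski and Shramov~\cite{PS} have shown that Fano manifolds of Picard rank one cut out by ample divisors in a toric variety are weighted complete intersections. We need this for nef divisors, and prove it in~\S\ref{sec:tci}. The lower bound, in~\S\ref{sec:grassmannians}, counts zero loci of homogeneous bundles on Grassmannians, a source of Fano manifolds used by Mukai~\cite{Mukai} and K\"uchle~\cite{Kuchle}.

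These results fall short of a structural solution to (A) and (B). Theorem~\ref{thm:algorithm} gives no intrinsic description of the mirror polynomials, and its algorithm is far too slow to run. Theorem~\ref{thm:density} says nothing about higher Picard rank, nor about scaffoldings that lead to equations of other types.

\section{Quantum Periods as Multiplicities}\label{sec:multiplicity}

Let $X\subset\PP^N$ be a Fano manifold with $\cO_X(1)\cong\cO_X(-mK_X)$, and fix $d\ge1$. The degree of a curve means its anticanonical degree. A non-constant map $\varphi\colon\PP^1\to X$ is \emph{free} if $\varphi^*T_X$ is globally generated; free maps have degree at least two. By~\cite[II.3.10--11]{Kollar} there is a dense open subset $X^\circ\subset X$ such that every non-constant map $\PP^1\to X$ of degree at most $d$ that meets $X^\circ$ is free. Fix $x\in X^\circ$, and choose co-ordinates with $x=[1:0:\cdots:0]$.

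\begin{dfn}
Let $A_d$ be the affine space of tuples $(u_0,\ldots,u_N)$ of polynomials in $z$ such that $u_0$ is monic of degree $md$, and $\deg u_i<md$ for $i>0$. Grade $\CC[A_d]$ by giving the coefficients of $z^{md-j}$ degree $j$. Let $M_d\subset A_d$ be the subscheme of tuples that satisfy the equations of $X$ and have no common root, and let $Z_d$ be its closure.
\end{dfn}

The scheme $M_d$ parametrises maps $\varphi\colon\PP^1\to X$ of degree $d$ with $\varphi(\infty)=x$. These are free, so $H^1(\varphi^*T_X(-1))=0$. Thus $M_d$ is either empty or smooth of pure dimension $d$.

\begin{pro}\label{pro:multiplicity}
If $\chi_d(s)$ is the Hilbert series of $\CC[Z_d]$, then
\[
p_d=\lim_{s\to1}\,(1-s)^d\chi_d(s).
\]
\end{pro}

\begin{proof}
Let $\mathcal G$ be the stack of unmarked genus-zero stable maps to $X\times\PP^1$ of class $(\beta,1)$, where $\beta$ has degree $d$. Its virtual dimension is $n+d$. Such a map consists of the graph of a map $\varphi\colon\PP^1\to X$ of degree $d_0\ge0$, together with vertical trees of degrees $d_1,\ldots,d_k\ge1$ over distinct points $a_1,\ldots,a_k\in\PP^1$.

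Let $\Cstar$ act on $\PP^1$ with weight $\hbar$ on $T_0\PP^1$. By the Main Lemma of~\cite{Givental} there is an equivariant morphism $\mu$ from $\mathcal G$ to the projective space of $(N+1)$-tuples of binary forms of degree $md$. It sends a stable map to the tuple defining $\varphi$, multiplied by the form with divisor $\sum_i md_i\,a_i$.

Put $\mathcal G_x=\mu^{-1}(A_d)$. This is the fibre over $x$ of evaluation at $\infty$, on the open substack where no $a_i$ equals $\infty$. It is proper over $A_d$, and it inherits an equivariant virtual class of dimension $d$. Its fixed locus is the space of one-pointed stable maps to $X$ of degree $d$ that send the marked point to $x$. The virtual normal bundle has Euler class $\hbar(\hbar-\psi)$. Virtual localisation~\cite{GP} therefore gives
\begin{equation}\label{eq:localisation}
\int_{[\mathcal G_x]^\vir}1=\sum_{-K_X\cdot\beta=d}\Big\langle\frac{\pt}{\hbar(\hbar-\psi)}\Big\rangle_{0,1,\beta}=p_d\,\hbar^{-d}.
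\end{equation}

We claim that $\mu_*[\mathcal G_x]^\vir=[Z_d]$. The locus where $k=0$ is $\mu^{-1}(M_d)\cong M_d$. It is smooth of the expected dimension, so there the virtual class is the fundamental class. It remains to show that the locus where $k\ge1$ has image of dimension less than $d$.

Fix $d_0,\ldots,d_k$. A point of the image is determined by $\varphi$ and $a_1,\ldots,a_k$, and $\varphi$ depends on at most $d_0$ parameters. If $d_i=1$ then a curve of degree one passes through $\varphi(a_i)$. That curve is not free, so $\varphi(a_i)\notin X^\circ$. Since $\varphi(\infty)\in X^\circ$, there are only finitely many choices for such an $a_i$ once $\varphi$ is given. Thus in all cases $a_i$ contributes at most $d_i-1$ parameters, and the image has dimension at most $d-k$. This proves the claim.

Finally, $\Cstar$ acts on $A_d$ with positive weights. So $\int_{[Z_d]}1$ is the equivariant multiplicity of $Z_d$ at the unique fixed point, which equals $\hbar^{-d}\lim_{s\to1}(1-s)^d\chi_d(s)$; see~\cite[\S4]{Brion}. Now compare with~\eqref{eq:localisation}.
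\end{proof}

\begin{eg}
Let $X$ be a cubic surface and let $d=2$. There are $27$ conics through $x$. In a co-ordinate on one of them that vanishes at $x$, its parametrisations are $z\mapsto a/(z-b)$, where $a$ and $b$ have degree one. So $Z_2$ has $27$ components, each of multiplicity one, and $2!\,p_2=54$. This agrees with the constant term of $f^2$ for the mirror $f=(1+x+y)^3/(xy)-6$.
\end{eg}

\begin{rem}\label{rem:computable}
If $X$ is given by equations over $\Qbar$ then each $p_d$ is computable. Indeed we may take $X^\circ$ to be defined over $\Qbar$, and $x\in X(\CC)$ to be a $\Qbar$-generic point. Then $Z_d$ is defined over the function field $\Qbar(X)$. Its ideal is obtained by elimination and saturation, and $\chi_d$ can be read off from a Gr\"obner basis.
\end{rem}

\section{A Finite Test for Mirror Symmetry}\label{sec:test}

Write $\theta=t\frac{d}{dt}$. The next lemma is a zero estimate of a classical kind; cf.~\cite{BB}. We include a proof because we need a bound that does not depend on the coefficients of the system.

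\begin{lem}\label{lem:zero}
Let $A(t)$ be a $b\times b$ matrix of polynomials of degree at most $a$, with $A(0)$ nilpotent. Let $v\in\CC[[t]]^b$ be a row vector with $\theta v=vA$, and let $q\in\CC[t]^b$ be a column vector of degree at most $\delta$. If $vq\ne0$ then
\[
\ord_t(vq)\le b\delta+a\tbinom b2.
\]
\end{lem}

\begin{proof}
We work in the domain $\mathcal R=\CC[[t]][\log t]$, with its $t$-adic valuation. The derivation $\theta$ does not decrease the valuation, and the constants in the fraction field of $\mathcal R$ are $\CC$. Since $A(0)$ is nilpotent, the equation $\theta\Phi=\Phi A$ has a solution $\Phi=t^{A(0)}S(t)$ with $S\in\mathrm{GL}_b(\CC[[t]])$. In particular $\Phi\in\mathrm{GL}_b(\mathcal R)$, and $v$ is a constant linear combination of its rows.

After multiplying $\Phi$ on the left by a constant invertible matrix, we may assume that $\Phi q=(h_1,\ldots,h_s,0,\ldots,0)^T$, where $h_1=vq$ and $h_1,\ldots,h_s$ are linearly independent over $\CC$. Put $q_0=q$ and $q_{j+1}=\theta q_j+Aq_j$. Then $\deg q_j\le\delta+ja$ and $\theta^j(\Phi q)=\Phi q_j$. Hence
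\[
(\wedge^s\Phi)(q_0\wedge\cdots\wedge q_{s-1})=W\,e_1\wedge\cdots\wedge e_s,
\]
where $W=\det(\theta^jh_i)$ is the Wronskian, which is non-zero.

As $\wedge^s\Phi$ is invertible over $\mathcal R$, the valuation of $W$ is the least valuation of a co-ordinate of $q_0\wedge\cdots\wedge q_{s-1}$. This is a non-zero polynomial vector of degree at most $s\delta+a\binom s2$. On the other hand $\ord_t\theta^jh_1\ge\ord_th_1$ for all $j$, so $\ord_tW\ge\ord_th_1$.
\end{proof}

Let $X$ be an $n$-dimensional Fano manifold, and put $b(X)=\dim H^{\mathrm{even}}(X;\CC)$. For an even class $\alpha$ set
\[
g_\alpha(t)=\int_X\alpha\cup\pt+\sum_{\beta\ne0}\sum_{k\ge0}\big\langle\alpha,\pt\,\psi^k\big\rangle_{0,2,\beta}\,t^{-K_X\cdot\beta}.
\]
The string equation gives $g_1=G_X$. The quantum differential equation~\cite{Givental} gives $\theta g_\alpha=g_{c_1\star_t\alpha}$, where $\star_t$ is the small quantum product in which $\beta$ has weight $t^{-K_X\cdot\beta}$. The coefficient of $t^d$ in the operator $c_1\star_t$ lowers complex cohomological degree by $d-1$. So this operator has degree at most $n+1$ in $t$, and is nilpotent at $t=0$. Thus $G_X$ is a co-ordinate of a vector $v$ as in Lemma~\ref{lem:zero}, with $a=n+1$ and $b=b(X)$.

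Now let $f$ be a Laurent polynomial over $\Qbar$, let $\gamma_d$ be the constant term of $f^d$, and put $E_f=\sum_d\gamma_dt^d/d!$. Thus $f$ is a mirror to $X$ exactly when $E_f=G_X$. The sequence $\gamma_d$ satisfies a non-trivial linear recurrence with polynomial coefficients, and one can be computed from $f$~\cite{Lipshitz,Lairez}. The same is then true of $\gamma_d/d!$. So we can compute an operator
\[
L=\sum_{k=0}^{\delta}t^kQ_k(\theta),\qquad Q_0\ne0,\quad\deg Q_k\le r,
\]
with $LE_f=0$. Let $d_*\ge0$ be an upper bound for the integer roots of $Q_0$.

\begin{pro}\label{pro:test}
Let $b\ge b(X)$, and put
\[
\nu=\max\Big\{d_*,\ b\big(\delta+r(n+1)\big)+(n+1)\tbinom b2\Big\}.
\]
Then $f$ is a mirror to $X$ if and only if $\gamma_d=d!\,p_d$ for all $d\le\nu$.
\end{pro}

\begin{proof}
Suppose that $\Delta=G_X-E_f$ is divisible by $t^{\nu+1}$. Then so is $LG_X=L\Delta$. Using $\theta v=vA$ we can write $LG_X=vq$ with $\deg q\le\delta+r(n+1)$, so $L\Delta=0$ by Lemma~\ref{lem:zero}. If $\Delta$ were non-zero, its order of vanishing would be a root of $Q_0$ greater than $d_*$. Hence $\Delta=0$. The converse is clear.
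\end{proof}

\begin{rem}
Applying Lemma~\ref{lem:zero} to a direct sum of two systems shows that $n$-dimensional Fano manifolds $X$ and $X'$ have the same quantum period as soon as the coefficients agree up to degree $(n+1)\binom{b(X)+b(X')}2$.
\end{rem}

\section{Inverting the Mirror Correspondence}\label{sec:algorithm}

Fix $n$. We use the following facts about $n$-dimensional Fano manifolds.
\begin{enumerate}
\item There is an explicit number $V_n$ such that $(-K_X)^n\le V_n$~\cite{KMM}, \cite[Chapter~5]{Debarre}.
\item The divisor $B=-\binom{n+1}2K_X$ is base point free~\cite{AS}.
\end{enumerate}
By Kodaira vanishing $(n+1)B$ is $0$-regular with respect to $B$, so $(n+2)B$ is very ample~\cite[Example~1.8.22]{Lazarsfeld}. Let $m$ be any positive multiple of $(n+2)\binom{n+1}2$. The Hilbert polynomial $P(j)=\chi(-jmK_X)$ satisfies $P(0)=1$ and
\[
1\le P(j)=h^0(-jmK_X)\le(jm)^nV_n+n,\qquad1\le j\le n.
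\]
So $P$ belongs to an explicit finite set of polynomials of degree $n$.

For each $P$ in this set, let $\cH_P$ be the open subset of the Hilbert scheme of $\PP^{P(1)-1}$ that parametrises smooth subschemes with Hilbert polynomial $P$ lying in no hyperplane. Call a point $[X]\in\cH_P$ \emph{Fano} if $X$ is connected and $\omega_X^{\otimes m}(1)\cong\cO_X$.

\begin{lem}\label{lem:components}
The Fano points form a union of connected components of $\coprod_P\cH_P$. These components correspond bijectively to the families of $n$-dimensional Fano manifolds.
\end{lem}

\begin{proof}
Connectedness of $X$ and the vanishing of $c_1(\omega_X^{\otimes m}(1))$ in $H^2(X;\ZZ)$ are locally constant conditions. Together they imply that $X$ is Fano, hence that $\Pic X=H^2(X;\ZZ)$, and hence that $[X]$ is a Fano point. This proves the first statement.

The subscheme at a Fano point is embedded by the complete linear system $|{-mK_X}|$, and every Fano $n$-fold occurs. Points of one component clearly belong to one family. Conversely let $\pi\colon\cX\to S$ be a smooth family of Fano manifolds over a connected base. By Kodaira vanishing $\pi_*\omega_\pi^{-m}$ is a vector bundle whose formation commutes with base change. Its frame bundle is connected and maps to $\cH_P$, and the image contains every embedding of every fibre by $|{-mK}|$.
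\end{proof}

\begin{lem}\label{lem:degeneration}
Let $X_0$ be a toric Fano variety of dimension $n$, and choose $m$ so that $-mK_{X_0}$ is also Cartier and very ample. A family of Fano manifolds has a $\QQ$-Gorenstein degeneration to $X_0$ if and only if the Hilbert point of $X_0$, embedded by $|{-mK_{X_0}}|$, lies in the closure of the corresponding component.
\end{lem}

\begin{proof}
Let $\cX$ be a $\QQ$-Gorenstein degeneration over a smooth curve, with special fibre $X_0$. It is klt by inversion of adjunction, so $\cO_\cX(-mK_\cX)$ is Cohen--Macaulay~\cite[Corollary~5.25]{KM}. This sheaf therefore restricts to $\cO_{X_0}(-mK_{X_0})$, and so is invertible. The restriction has no higher cohomology. Thus near $X_0$ the sections of $\cO_\cX(-mK_\cX)$ embed the family, and give an arc in the Hilbert scheme as required.

Conversely, such an arc gives a flat family $\cX$ over a smooth curve with normal fibres, so $\cX$ is normal. The divisor classes $-mK_\cX$ and $\cO(1)$ agree on the generic fibre. The special fibre is integral, so they agree everywhere after shrinking the curve. Hence $\cX$ is $\QQ$-Gorenstein.
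\end{proof}

\begin{algorithm}\label{alg:main}
Let $f$ be a Laurent polynomial in $n$ variables over $\Qbar$. Choose $m$ as above. If the Newton polytope of $f$ is Fano, arrange also that $-mK_{X_f}$ is Cartier and very ample.
\begin{enumerate}
\item Compute the connected components of each $\cH_P$, and choose a $\Qbar$-point on each. Keep the Fano points.
\item For each resulting manifold $X$, compute $b(X)$ and the number $\nu$ of Proposition~\ref{pro:test}.
\item Compute $p_0,\ldots,p_\nu$. Return $X$ if $\gamma_d=d!\,p_d$ for all $d\le\nu$.
\item If the Newton polytope is Fano then, for each $X$ returned, test whether $[X_f]$ lies in the closure of the component containing $[X]$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
We first check that each step is effective. The Hilbert scheme and its universal family have explicit equations over $\QQ$~\cite{Gotzmann}. The open set $\cH_P$ is found by the Jacobian criterion and elimination. Its connected components are found by computing the irreducible components over $\Qbar$ and their intersections; they do not change on passing to $\CC$.

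A point $[X]$ is Fano exactly when $h^0(\cO_X)=1$ and both $\omega_X^{\otimes m}(1)$ and its inverse have a non-zero section. This is a Gr\"obner basis computation. The Betti numbers of $X$ can be computed from a semialgebraic triangulation~\cite{BPR}. Step~(iii) is effective by Remark~\ref{rem:computable}, and step~(iv) asks whether a given point satisfies given equations.

By Lemma~\ref{lem:components}, step~(i) produces exactly one member of each family. Gromov--Witten invariants are deformation invariant, so Proposition~\ref{pro:test} shows that step~(iii) returns precisely the families with mirror $f$. Step~(iv) is correct by Lemma~\ref{lem:degeneration}.
\end{proof}

\section{Toric Complete Intersections of Picard Rank One}\label{sec:tci}

We now turn to Theorem~\ref{thm:density}, beginning with the upper bound.

\begin{dfn}\label{dfn:tci}
A Fano manifold $X$ is a \emph{toric complete intersection} if there is a projective toric variety $Y$, with nef line bundles $L_1,\ldots,L_c$, such that $X$ is the zero scheme of a section of $\bigoplus_jL_j$, has codimension $c$, and lies in the smooth locus of $Y$.
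\end{dfn}

This includes the Fano manifolds cut out by convex line bundles on toric orbifolds in~\cite[\S2]{CKP}: take $Y$ to be the coarse moduli space.

\begin{pro}\label{pro:ci}
Let $X$ be a Fano toric complete intersection of dimension $n\ge2$, defined by a general section. Suppose that $\Pic X=\ZZ H$ with $H$ ample. Then $R=\bigoplus_{k\ge0}H^0(X,kH)$ is the quotient of a positively graded polynomial ring by a homogeneous regular sequence.
\end{pro}

\begin{proof}
Nef line bundles on $Y$ are globally generated, so $X$ meets every torus orbit transversely. The toric boundary thus cuts out a simple normal crossing divisor $D$ on $X$. Writing $M$ for the character lattice of $Y$, we have an exact sequence of vector bundles
\begin{equation}\label{eq:conormal}
0\longrightarrow\bigoplus_{j=1}^cL_j^{-1}|_X\longrightarrow M\otimes\cO_X\longrightarrow\Omega^1_X(\log D)\longrightarrow0.
\end{equation}
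Order the $L_j$ so that $L_j|_X$ is ample for $j\le c'$ and trivial for $j>c'$. In both cases $H^1(X,L_j^{-1})=0$. Hence the map
\[
\sigma\colon M\otimes\CC\longrightarrow H^0\big(X,\Omega_X^1(\log D)\big)
\]
is surjective, and its kernel is given by the trivial summands in~\eqref{eq:conormal}. The target of $\sigma$ therefore has dimension $n+c'$.

Let $D_0,\ldots,D_e$ be the components of $D$, with $D_k\sim w_kH$. Since $H^0(X,\Omega^1_X)=0$, taking residues identifies the target of $\sigma$ with the hyperplane $\{a\in\CC^{e+1}\mid\sum_kw_ka_k=0\}$. It follows that $e=n+c'$. Choose $x_k\in R_{w_k}$ with divisor $D_k$. These have no common zero on $X$, because $e+1>n$. Writing $C$ for $\Spec R$ with its vertex removed, we obtain a finite map
\[
\xi=(x_0,\ldots,x_e)\colon C\longrightarrow\CC^{e+1}\setminus\{0\}.
\]

The map $\xi$ is unramified. Indeed by~\eqref{eq:conormal} the forms $d\log x_k$ generate the logarithmic cotangent bundle of $C$. So at any point, the differentials of the non-vanishing $x_k$ span the cotangent space of the stratum through that point. The vanishing $x_k$ are co-ordinates normal to that stratum.

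Next we find equations for the image of $\xi$. Let $y_i$ be the Cox co-ordinates on $Y$, and let $f_j(y)$ be the equations of $X$. Over the smooth locus of $Y$, the Cox construction is a torsor under $\Hom(\Cl Y,\Cstar)$. Its restriction to $X$ is classified by the map $\Cl Y\to\Pic X$, and so is induced from the $\Cstar$-torsor $C\to X$. The $y_i$ thus pull back to homogeneous elements of $R$. Comparing divisors gives
\[
y_i=\kappa_i\prod_{i(k)=i}x_k,\qquad\kappa_i\in\Cstar,
\]
where $i(k)$ labels the unique toric divisor that contains $D_k$. Making this substitution in $f_j$ gives a weighted homogeneous polynomial $F_j(x_0,\ldots,x_e)$ that vanishes on $\xi(C)$. Put
\[
V=\{F_1=\cdots=F_{c'}=0\}\subset\CC^{e+1}.
\]

Regard an element of $M\otimes\CC$ as a vector $(m_i)$, by pairing it with the ray generators. At a point of $C$, the $j$th summand in~\eqref{eq:conormal} is then spanned by $(y_i\,\partial f_j/\partial y_i)_i$. The map $\sigma$ sends $(m_i)_i$ to $(m_{i(k)})_k$, so by the chain rule it sends this vector to $(x_k\,\partial F_j/\partial x_k)_k$. The $c$ vectors in $M\otimes\CC$ are independent, and those with $j>c'$ span $\ker\sigma$. Thus $dF_1,\ldots,dF_{c'}$ are independent along $\xi(C)$, and $V$ is smooth of dimension $n+1$ there.

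Consequently $\xi\colon C\to V\setminus\{0\}$ is finite and \'etale. By Grothendieck's connectedness theorem~\cite[XIII.2]{SGA2}, $V\setminus\{0\}$ is connected, so $\xi$ is surjective. Hence $V$ is a complete intersection of dimension at least three, smooth away from the origin. Such a cone is normal, and $V\setminus\{0\}$ is simply connected~\cite{Hamm}. Thus $C\cong V\setminus\{0\}$ and $R\cong\CC[V]$.
\end{proof}

\begin{lem}\label{lem:series}
If two manifolds as in Proposition~\ref{pro:ci} have rings $R$ and $R'$ with the same Hilbert series, then they belong to the same family.
\end{lem}

\begin{proof}
Let $\mathbf w$ and $\mathbf d$ be the multisets of degrees of the generators and relations of $R$, and define $\mathbf w'$ and $\mathbf d'$ similarly. Equality of the Hilbert series gives $\mathbf d\sqcup\mathbf w'=\mathbf d'\sqcup\mathbf w$. By adding redundant variables, together with equations that set them to zero, we can present both rings with generators of degrees $\mathbf w\sqcup\mathbf w'$ and relations of degrees $\mathbf d\sqcup\mathbf w'$.

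Consider the vector space of all tuples of equations of these degrees. Inside it take the tuples such that, at every non-zero solution, the Jacobian matrix has full rank and the stabiliser in $\Cstar$ is trivial. This set is open, because weighted projective space is proper, and so it is connected. It is the base of a smooth projective family that contains both manifolds. Every fibre is Fano by adjunction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:density}]
Replacing the section by a general one does not change the family. By Lemma~\ref{lem:series} it therefore suffices to count Hilbert series. Since $h^0(kH)=\chi(kH)$ for all $k\ge0$, the Hilbert series of $R$ is $h(s)/(1-s)^{n+1}$, where $h\in\ZZ[s]$ has degree at most $n$, with $h(0)=1$ and $h(1)=H^n\ne0$. By Proposition~\ref{pro:ci} every zero of $h$ is a root of unity.

Thus $h(s)(1-s)^{n-\deg h}$ is, up to sign, a product of cyclotomic polynomials of total degree $n$, and it determines $h$. Boyd and Montgomery~\cite{BM} have shown that the logarithm of the number of such products is asymptotic to $\frac1\pi\sqrt{105\,\zeta(3)\,n}$.
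\end{proof}

\section{Zero Loci in Grassmannians}\label{sec:grassmannians}

It remains to prove the lower bound. The extra logarithm has a simple source. Projective space carries about $y$ ample line bundles of degree at most $y$. A Grassmannian of planes carries on the order of $y\log y$ ample irreducible tautological bundles of degree at most $y$.

Let $n$ be large, put $N=\lfloor2n/3\rfloor$, and let $U$ be the tautological rank-two bundle on $\Gr=\Gr(2,N)$. For $a,b\ge1$ the bundle
\[
E_{a,b}=\Sym^{a-1}U^*\otimes\cO(b)
\]
is ample and globally generated. It has rank $a$ and degree $c_1(E_{a,b})=a(a-1)/2+ab$. Put
\[
y=\sqrt{\frac n{2\log n}},\qquad\Pi=\big\{(a,b)\in\ZZ^2\mid a\ge2,\ b\ge a^2,\ ab\le y\big\}.
\]
Then
\begin{equation}\label{eq:Pi}
|\Pi|=\sum_{2\le a\le y^{1/3}}\big(\lfloor y/a\rfloor-a^2+1\big)=\tfrac13y\log y+O(y)\sim\sqrt{\frac{n\log n}{72}}.
\end{equation}

For $S\subset\Pi$ let $E_S=\bigoplus_{(a,b)\in S}E_{a,b}$. Each summand has degree at most $2y$, and $2y|\Pi|\sim n/6$. Moreover $b\ge4$ throughout $\Pi$. So for large $n$ and every $S$ we have
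\begin{equation}\label{eq:size}
c_1(E_S)\le n/4,\qquad\rk E_S\le n/16.
\end{equation}
In particular $\ell=2N-4-n-\rk E_S$ is positive. Let $X_S\subset\Gr$ be the zero locus of a general section of $E_S\oplus\cO(1)^{\oplus\ell}$. Write the Chern roots of $U^*$ as $(h\pm u)/2$, so that $h$ is the Pl\"ucker class.

\begin{lem}\label{lem:XS}
The variety $X_S$ is an $n$-dimensional Fano manifold of Picard rank one. In complex degrees less than $n/2$, its even rational cohomology ring agrees with the polynomial ring $\QQ[h,u^2]$. The classes $\ch_1(T_{X_S})$ and $\ch_2(T_{X_S})$ generate this polynomial ring.
\end{lem}

\begin{proof}
The bundle is ample and globally generated, so $X_S$ is non-empty and smooth of dimension $n$. Sommese's theorem~\cite[Theorem~7.1.1]{Lazarsfeld} gives $H^i(\Gr;\ZZ)\cong H^i(X_S;\ZZ)$ for $i<n$. The first relation in the cohomology of $\Gr$ occurs in complex degree $N-1\ge n/2$. This proves the statements about the Picard rank and the cohomology ring.

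By adjunction and~\eqref{eq:size}, $c_1(T_{X_S})=\iota h$ with
\[
\iota=N-\ell-c_1(E_S)\ge n-N+4-n/4>0,
\]
so $X_S$ is Fano.

The coefficient of $u^2$ in $\ch_2(E_{a,b})$ is $a(a^2-1)/24$. For $(a,b)\in\Pi$ this is at most $c_1(E_{a,b})/24$. In $K$-theory $T_{\Gr}=N\,U^*-U\otimes U^*$, so the coefficient of $u^2$ in $\ch_2(T_{\Gr})$ is $N/4-1$. The coefficient of $u^2$ in $\ch_2(T_{X_S})$ is therefore at least $N/4-1-n/96$, which is positive. This proves the last statement.
\end{proof}

\begin{lem}\label{lem:distinct}
Suppose that $\ch_k(E_S)=\ch_k(E_{S'})$ for $k=0,1,2$. If $X_S$ and $X_{S'}$ belong to the same family, then $S=S'$.
\end{lem}

\begin{proof}
A deformation equivalence gives an isomorphism of cohomology rings that preserves the Chern character of the tangent bundle. By hypothesis the components $\ch_1$ and $\ch_2$ of the two tangent bundles are the same polynomials in $h$ and $u^2$. So, by Lemma~\ref{lem:XS}, the isomorphism is the identity on $\QQ[h,u^2]$ in degrees less than $n/2$. It follows that $\ch_k(E_S)=\ch_k(E_{S'})$ as polynomials, for all $k<n/2$.

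Write the difference of Chern characters as $\sum_{i=1}^K\epsilon_ie^{\lambda_i}$, where the $\lambda_i$ are distinct linear forms in $h$ and $u$, and $\epsilon_i\in\ZZ$. By~\eqref{eq:size} we can take $K\le n/8$. Thus $\sum_i\epsilon_i\lambda_i^k=0$ for $0\le k<K$, and the Vandermonde determinant shows that every $\epsilon_i$ is zero. The representations of $\mathrm{GL}_2$ that define $E_S$ and $E_{S'}$ therefore have the same character. The $E_{a,b}$ come from pairwise non-isomorphic irreducible representations, so $S=S'$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:density}]
The coefficients of $\ch_0(E_S)$, $\ch_1(E_S)$, and $\ch_2(E_S)$ lie in $\frac1{24}\ZZ$, and by~\eqref{eq:size} they are $O(n^2)$. So together they take only $n^{O(1)}$ values as $S$ varies. By Lemma~\ref{lem:distinct} the manifolds $X_S$ lie in at least $2^{|\Pi|}n^{-O(1)}$ different families. Using~\eqref{eq:Pi} we find that
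\[
\log F(n)\ge\Big(\frac{\log2}{\sqrt{72}}+o(1)\Big)\sqrt{n\log n}.
\]
Since $\log2/\sqrt{72}>1/13$, this completes the proof.
\end{proof}

\end{document}
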